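\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\oQ}{\overline Q}
\newcommand{\oB}{\overline B}

\title[Time derivatives in the singular range]{Bounded time derivatives for singular parabolic $p$-Laplace equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bounded viscosity solutions to $u_t=|Du|^\gamma\Delta_p^Nu$ are locally Lipschitz continuous in time throughout the singular range $-1<\gamma<0$, for every $p>1$ in the plane and for every $p>n$ in dimension $n$. For the remaining pairs $(n,p)$, we obtain the same conclusion on an interval of negative $\gamma$ determined by the regularity of $p$-harmonic functions. The proof rests on a recursive estimate for time increments. For $\gamma=-1$, bounded solutions have no uniform modulus of continuity in time.
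\end{abstract}

\maketitle

\section{Introduction}
This paper deals with interior bounds for the time derivative of viscosity solutions to
\begin{equation}\label{eq:main}
 u_t=|Du|^\gamma\Delta_p^Nu,\qquad
 \Delta_p^Nu\coloneqq\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2},
\end{equation}
in $Q_1$, where $n\geq2$, $p\in(1,\infty)$, $\gamma\in(-1,0)$ and $Q_r\coloneqq B_r\times(-r^2,0]\subset\R^n\times\R$.

The family \eqref{eq:main}, with $\gamma>-1$, contains the parabolic $p$-Laplace equation ($\gamma=p-2$) and the normalized equation of tug-of-war games with noise ($\gamma=0$); see \cite{MPR10}. Its viscosity theory is due to Ohnuma--Sato \cite{OS97} and Demengel \cite{Dem11}. Jin--Silvestre \cite{JS17} proved that $Du$ is H\"older continuous when $\gamma=0$, and Imbert--Jin--Silvestre \cite{IJS19} did so for all $\gamma>-1$. In the time variable, these results give H\"older continuity of $u$. Local $L^2$ bounds for $u_t$, in certain ranges of the parameters, can be found in \cite{FPS23}.

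Interior $L^\infty$ bounds for $u_t$ are more recent. Lee--Lian--Yun--Zhang \cite{LLYZ25} obtained them for $\gamma>0$ by the Bernstein method, and Lee--Yun \cite{LY26} for $\gamma=0$. For the parabolic $p$-Laplace equation with $p>2$, Kim--Yun \cite{KY26} showed that $u_t$ is even H\"older continuous. In the singular range, Kim--Kim \cite{KK26} bounded $u_t$ for the fully nonlinear equation $u_t=|Du|^\gamma F(D^2u)$ and for the parabolic $p$-Laplace equation. Within the family \eqref{eq:main}, their theorems cover the two lines $p=2$ and $\gamma=p-2$. To our knowledge, the boundedness of $u_t$ was open for every other pair $(p,\gamma)$ with $\gamma<0$, in every dimension $n\geq2$.

\medskip

We settle this problem in the plane, and in all dimensions when $p>n$. To describe the remaining cases, let $\alpha_p=\alpha_p(n)\in(0,1]$ be the supremum of those $\alpha\in(0,1]$ for which an estimate $[Dv]_{C^\alpha(B_{1/2})}\leq C\|v\|_{L^\infty(B_1)}$ holds for all $p$-harmonic functions $v$.

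\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$ and $\gamma\in(-1,0)$, and assume one of the following:
\begin{enumerate}[\rm(i)]
\item $n=2$;
\item $p>n$;
\item $\gamma>\alpha_p^{-1}-\sqrt{1+\alpha_p^{-2}}$.
\end{enumerate}
Then every bounded viscosity solution $u\in C(Q_1)$ to \eqref{eq:main} is locally Lipschitz continuous in time, and
\begin{equation*}
 \|u_t\|_{L^\infty(Q_{1/2})}\leq C,
\end{equation*}
where $C$ depends only on $n$, $p$, $\gamma$ and $\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

For $p>2$, Lee--Oh \cite{LO26} proved that $\alpha_p>1/(p-1)$. In that case (iii) contains the interval $p-1-\sqrt{1+(p-1)^2}\leq\gamma<0$, which does not depend on the dimension.

The estimate fails at the endpoint $\gamma=-1$. This can be read off from the King--Rosenau solution \cite{Kin93,Ros95} of the logarithmic diffusion equation.

\begin{theorem}\label{thm:endpoint}
Let $p\in(1,\infty)$ and $\gamma=-1$. There are smooth solutions $u_j$ to \eqref{eq:main} in $Q_1$, with $Du_j\neq0$ and $|u_j|\leq2$, such that $u_j(x,0)\to0$, while $u_j(x,t)\to2x_1$ for every $t<0$.
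\end{theorem}

Together with \cite{LLYZ25,LY26}, these theorems show that, if $n=2$ or $p>n$, the interior estimate for $u_t$ holds for all $\gamma>-1$ and fails for $\gamma=-1$.

\begin{remark}
We do not settle the case in which $n\geq3$, $p\leq n$ and (iii) fails. There the problem remains open, apart from the two lines treated in \cite{KK26}.
\end{remark}

We now describe the proof. The failure of the bound $u_t\leq k$ is measured by
\begin{equation*}
 z_k(x,t)=\max_{t-1\leq s\leq t}\{u(x,t)-u(x,s)-k(t-s)\}.
\end{equation*}
After a normalization, we prove that, for some $\kappa>0$ and all small $h$,
\begin{equation*}
 z_k\leq h\ \text{ in }Q_{R+h^\kappa}\quad\Longrightarrow\quad z_{k+h^\kappa}\leq h/2\ \text{ in }Q_R.
\end{equation*}
The losses in $k$ and $R$ are summable along dyadic values of $h$. As in \cite{LY26}, small and large gradients are treated separately. For small gradients we use the Bernstein method of \cite{LLYZ25,LY26} in the doubled-variable form of \cite{KK26}, adapted to coefficients that depend on the gradient.

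The main difficulty lies near points where the gradient is large. Such points may be very close to critical points, and for $p\neq2$ the linearized equation has a drift of size $|D^2u|/|Du|$. This drift rules out the radial barrier of \cite{KK26}, and the energy method of that paper requires $\gamma=p-2$. We use two other mechanisms.

In the plane, we enclose the critical points by a circle on which $z_k$ vanishes. A Liouville theorem for differences of $p$-harmonic functions shows that this circle stays noncritical for a long time. A second Bernstein estimate, with no spatial cut-off, then gives decay inside the circle.

For $p>n$, a negative power of $|Du|$ is almost a supersolution of the linearized equation. This bounds $u_t$ wherever the gradient is large. The inequalities of Hardy and Morrey then control the increments at nearby points.

Section~\ref{sec:prelim} collects known results and compactness lemmas. The two Bernstein estimates are proved in Section~\ref{sec:bernstein}, and large gradients are studied in Section~\ref{sec:large}. Section~\ref{sec:lipschitz} contains the recursive estimate and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:endpoint} is proved in Section~\ref{sec:endpoint}.

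\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $\sigma\coloneqq-\gamma\in(0,1)$ and $A(q)\coloneqq I+(p-2)|q|^{-2}q\otimes q$ for $q\neq0$. Matrices carry the Frobenius norm, and $P_0$ always denotes the point $(x_0,t_0)$. A constant is \emph{universal} if it depends only on $n$, $p$ and $\gamma$. The letters $c,C$ denote positive constants which depend only on these and on exponents that have been fixed.
\end{notation}

If $u$ solves \eqref{eq:main}, then so does
\begin{equation}\label{eq:scaling}
 \theta u(x_0+\rho x,t_0+\tau t)+\text{const},\qquad\text{provided that }\rho^{2-\sigma}=|\theta|^\sigma\tau .
\end{equation}
Viscosity solutions are understood in the sense of \cite{OS97}, as in \cite{IJS19}. We need only the following part of the definition. Suppose that $u-\varphi$ has a local maximum at an interior point $P_0$. If $D\varphi(P_0)\neq0$, then $\varphi_t\leq|D\varphi|^\gamma\Delta_p^N\varphi$ at $P_0$. If $\varphi=B|x-x_0|^m+\psi(t)$ with $B>0$ and $m>1+1/(1-\sigma)$, then $\psi'(t_0)\leq0$.

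We use the following known results.
\begin{enumerate}[(K1)]
\item On a cylinder over a ball, the comparison principle holds for \eqref{eq:main}, and the Cauchy--Dirichlet problem with continuous data has a solution that is continuous up to the boundary; see \cite{OS97,Dem11} and \cite[Section~5]{IJS19}.
\item Bounded solutions satisfy interior H\"older estimates for $Du$, with constants depending only on $n,p,\gamma$ and $\|u\|_{L^\infty}$ \cite[Theorem~1.1]{IJS19}.
\item A continuous function which satisfies $\Delta_p^Nv=0$ for all test functions with nonzero gradient is $p$-harmonic \cite{JLM01}. If $p>2$ and $f$ is continuous, a continuous viscosity solution of $\Delta_pv\leq f$ satisfies this inequality weakly \cite{JJ12}.
\item The critical points of a nonconstant $p$-harmonic function in a planar domain are isolated \cite{BI87,Man88}.
\end{enumerate}

By (K2) and Schauder theory, a solution $u$ is smooth in $\{Du\neq0\}$, where $|Du|^\sigma u_t=\tr(A(Du)D^2u)$. The linearization of this equation has the form
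\begin{equation}\label{eq:L}
 \cL f=\tr(A(Du)D^2f)+b\cdot Df-|Du|^\sigma f_t,\qquad |b|\leq C\|D^2u\|/|Du|.
\end{equation}
Differentiating the equation, we obtain, for every smooth $\Psi$,
\begin{equation}\label{eq:linearized}
 \cL u_t=0,\qquad \cL\Psi(Du)=\tr\bigl(A(Du)\,D^2u\,D^2\Psi(Du)\,D^2u\bigr).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $u$ be a solution, $B>0$ and $m>1+1/(1-\sigma)$. If
$u(x,t)\leq u(P_0)+B|x-x_0|^m+\tau(t-t_0)$
for all $(x,t)$ near $P_0$ with $t\leq t_0$, then $\tau\leq0$.
\end{lemma}

\begin{proof}
Suppose that $\tau>0$. The function $u-(B+1)|x-x_0|^m-\tau t/2-\delta/(t_0-t)$ has local maximum points $(x_\delta,t_\delta)$ with $t_\delta<t_0$, which tend to $P_0$ as $\delta\downarrow0$. The definition excludes $x_\delta=x_0$ and gives $\tau/2\leq C|x_\delta-x_0|^{(m-1)(1-\sigma)-1}\to0$, a contradiction.
\end{proof}

The scaling argument of B\'enilan--Crandall \cite{BC81} reduces Theorem~\ref{thm:main} to an a priori estimate.

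\begin{proposition}\label{prop:approx}
Every solution $u\in C(Q_1)$ is the uniform limit on $\oQ_{3/4}$ of solutions $u_j$ which are defined near $\oQ_{3/4}$ and are Lipschitz continuous in time there.
\end{proposition}

\begin{proof}
Choose polynomials $\varphi_j\to u$ uniformly on $\oQ_{7/8}$. Let $u_j$ be the solution in $B_{7/8}\times(-49/64,1)$ with data $\varphi_j$. By (K1), $u_j\to u$ uniformly on $\oQ_{7/8}$.

Translate the initial time to $0$. For $a\in(1,2)$, the function $a\,u_j(x,a^{-\sigma}t)$ is a solution by \eqref{eq:scaling}. It differs from $u_j$ by at most $C_j(a-1)$ on the parabolic boundary, and hence everywhere. It follows that $|\partial_tu_j|\leq C_j'/t$.
\end{proof}

\begin{definition}
A solution $u$ defined near $\oQ_2$ is \emph{normalized} if, on $\oQ_2$, it is $1$-Lipschitz in time and $|u|\leq1/16$.
\end{definition}

Until the proof of Theorem~\ref{thm:main}, all solutions denoted by $u$ or $u_j$ are normalized. By (K2), $|Du|\leq L$ on $\oQ_{3/2}$ for a universal $L\geq1$. For $P=(x,t)\in\oQ_1$ and $0<\rho\leq1/2$, we set
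\begin{equation*}
 \mu_P(\rho)\coloneqq\max_{\oB_\rho(x)}|Du(\cdot,t)|,\qquad
 \Lambda_P(\rho)\coloneqq\frac{\mu_P(\rho)^{1-\sigma}}{\rho}.
\end{equation*}
We call $\rho$ \emph{dominant at $P$} if $\Lambda_P(\rho')\leq\Lambda_P(\rho)$ for all $\rho'\in[\rho,1/2]$.

Let $\mu=\mu_{P_0}(\rho)$ and suppose that $\Lambda=\Lambda_{P_0}(\rho)\geq1$. The function
\begin{equation}\label{eq:slow}
 v(x,t)\coloneqq\frac{u(x_0+\rho x,t_0+\rho\mu t)-u(P_0)}{\rho\mu}
\end{equation}
is $1$-Lipschitz in time and solves $|Dv|^\sigma v_t=\Lambda\Delta_p^Nv$. Let $S\geq1$ be such that $B_{2S}\times[-2S,0]$ corresponds to a subset of $\oQ_2$. We have the following compactness property.
\begin{enumerate}
\item[(C)] If $|Dv(\cdot,0)|\leq K$ in $B_{2S}$, then $Dv$ has a bound and a modulus of continuity on $\oB_S\times[-S,0]$ which depend only on $n,p,\gamma,K$ and $S$.
\end{enumerate}
Indeed, for each $t\in[-S,0]$, the function $(x,t')\mapsto v(x,t+t'/\Lambda)$ solves \eqref{eq:main} in $B_{2S}\times(-1,0]$ and is bounded by $2S(K+1)$. Thus (K2) gives interior $C^{1,\alpha}$ bounds for $v(\cdot,t)$. Interpolation with the Lipschitz bound in time yields (C).

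\begin{lemma}[Blow-up]\label{lem:blowup}
Let $\rho_j$ be dominant for $u_j$ at $P_j\in\oQ_1$, with $\Lambda_{P_j}(\rho_j)\to\infty$, and define $v_j$ by \eqref{eq:slow}. Along a subsequence, $v_j\to v$ and $Dv_j\to Dv$ locally uniformly in $\R^n\times(-\infty,0]$. Each $v(\cdot,t)$ is $p$-harmonic, $|v(\cdot,t)-v(\cdot,0)|\leq|t|$, and
\begin{equation*}
 \max_{\oB_1}|Dv(\cdot,0)|=1,\qquad \max_{\oB_S}|Dv(\cdot,0)|\leq S^{1/(1-\sigma)}\quad\text{for }S\geq1.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\rho_j\leq L/\Lambda_{P_j}(\rho_j)\to0$. Dominance gives the growth bound for $Dv_j(\cdot,0)$ when $1\leq S\leq1/(2\rho_j)$, so the convergence follows from (C). At noncritical points, $|\Delta_p^Nv_j|\leq|Dv_j|^\sigma/\Lambda_{P_j}(\rho_j)$, which tends to zero locally uniformly. Hence $v(\cdot,t)$ is $p$-harmonic by (K3).
\end{proof}

\begin{lemma}\label{lem:growth}
For $0<\alpha<\alpha_p$, we have $\mu_P(\rho)\leq C_\alpha(|Du(P)|+\rho^\alpha)$ for all $P\in\oQ_1$ and $\rho\leq1/2$.
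\end{lemma}

\begin{proof}
Otherwise there are $u_j$, $P_j$ and numbers $g_j>|Du_j(P_j)|$ such that the maximum of $\mu_{P_j}(\rho)/(g_j+\rho^\alpha)$ tends to infinity. Let it be attained at $\rho_j>0$, and put $\mu_j=\mu_{P_j}(\rho_j)$. Then $\rho_j\to0$, $g_j/\mu_j\to0$, and
$\mu_{P_j}(\rho)\leq\mu_j(\rho/\rho_j)^\alpha$ for $\rho\geq\rho_j$.
In particular, $\rho_j$ is dominant and $\Lambda_{P_j}(\rho_j)\geq\rho_j^{\alpha(1-\sigma)-1}\to\infty$.

Lemma~\ref{lem:blowup} produces an entire $p$-harmonic function $v$ with $Dv(0)=0$, $\max_{\oB_1}|Dv|=1$ and $\max_{\oB_S}|Dv|\leq S^\alpha$ for $S\geq1$. For $\alpha'\in(\alpha,\alpha_p)$, we get $[Dv]_{C^{\alpha'}(B_S)}\leq CS^{\alpha-\alpha'}\to0$ as $S\to\infty$. Thus $Dv$ is constant, a contradiction.
\end{proof}

The next two lemmas find regions of uniform parabolicity and estimate $u_t$ in them. Closely related arguments appear in \cite{KK26}.

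\begin{lemma}\label{lem:ball}
For $\beta>0$ there is $c=c(n,p,\gamma,\beta)\in(0,1)$ such that the following holds for small $h>0$. Let $P_0\in\oQ_1$ and
\begin{equation*}
 \mu_{P_0}(\rho_0)\geq h,\qquad h^{-\beta}\rho_0\leq\min\{\mu_{P_0}(\rho_0)^{1-\sigma},1/(8L)\}.
\end{equation*}
Then there are $\rho\in[\rho_0,h^{-\beta}\rho_0]$ and $x_1\in\oB_\rho(x_0)$ such that, with $\mu=\mu_{P_0}(\rho)$,
\begin{equation*}
 |Du|\geq\mu/2\quad\text{in }B_{c\rho}(x_1)\times[t_0-c\rho\mu,t_0].
\end{equation*}
\end{lemma}

\begin{proof}
The interval $[\rho_0,h^{-\beta}\rho_0]$ contains at least $\beta\log_4(1/h)$ radii $\rho=4^i\rho_0$. The product of the corresponding ratios $\mu_{P_0}(4\rho)/\mu_{P_0}(\rho)$ is at most $L/h\leq h^{-2}$, so one ratio is at most $4^{2/\beta}$. For this radius, $\Lambda_{P_0}(\rho)\geq1$. Apply (C) with $S=2$, and choose $x_1\in\oB_\rho(x_0)$ with $|Du(x_1,t_0)|=\mu$.
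\end{proof}

For $k\in[1/4,1/2]$ and $(x,t)\in\oQ_1$, we set
\begin{equation*}
 \zeta_k(x,t,s)\coloneqq u(x,t)-u(x,s)-k(t-s),\qquad z_k(x,t)\coloneqq\max_{t-1\leq s\leq t}\zeta_k(x,t,s).
\end{equation*}
The function $z_k$ is continuous, nonnegative and nonincreasing in $k$. Note also that $\zeta_k(x,t,t-1)<0$.

\begin{lemma}\label{lem:regular}
Let $1/4\leq k<k+d\leq1/2$, $h>0$, $P_0\in\oQ_1$, $z_k(P_0)\leq h$ and $g=|Du(P_0)|>0$. Then
\begin{equation*}
 u_t(P_0)\leq k+d/4\qquad\text{and}\qquad z_{k+d}(P_0)=0
\end{equation*}
in each of the following cases, where $C_K$ and $C_\alpha'$ are sufficiently large constants:
\begin{enumerate}[\rm(a)]
\item $\mu_{P_0}(\rho)\leq Kg$ and $\rho^2g^\sigma\geq C_Kh/d^2$ for some $\rho\leq\min\{g^{1-\sigma},1/(2L)\}$;
\item $g^{2/\alpha+\sigma}\geq C_\alpha'h/d^2$ for some $\alpha\in(0,\alpha_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), let $\tau=\rho^2g^\sigma\leq1$. The function
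\begin{equation}\label{eq:fast}
 v(x,t)\coloneqq\frac{u(x_0+\rho x,t_0+\tau t)-u(P_0)}{\rho g}
\end{equation}
solves \eqref{eq:main} in $Q_1$, with $|v|\leq K+1$ and $|Dv(0,0)|=1$. By (K2) and Schauder estimates, $|Dv|\geq1/2$ and the derivatives of $v$ are bounded in a cylinder $Q_c$. Here and in the rest of this case, constants may depend on $K$.

The function $u_t(x_0+\rho x,t_0+\tau t)$ is bounded by $1$ and solves the linearized equation of $v$. Interior estimates therefore give $|u_{tt}(x_0,t)|\leq C/\tau$ for $t_0-c\tau\leq t\leq t_0$.

If $C_K$ is large, this interval contains $J=[t_0-8h/d,t_0]$, and the oscillation of $u_t(x_0,\cdot)$ on $J$ is at most $d/8$. Its mean over $J$ is at most $k+d/8$, because $z_k(P_0)\leq h$. Hence $u_t(x_0,\cdot)\leq k+d/4$ on $J$, and $\zeta_{k+d}(x_0,t_0,s)\leq0$ for $s\in J$. For earlier $s$, we have $\zeta_{k+d}(x_0,t_0,s)\leq h-d(t_0-s)<0$.

Case (b) follows from (a) and Lemma~\ref{lem:growth} with $\rho=cg^{1/\alpha}$.
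\end{proof}

\section{Two Bernstein estimates}\label{sec:bernstein}
In this section and the next, we work in the following setting. Exponents $\eps\in(0,1-\sigma)$ and $\kappa\in(0,\eps/8]$ are fixed, and $h>0$ is sufficiently small in terms of them and of $n,p,\gamma$. We set
\begin{equation}\label{eq:parameters}
 d=h^\kappa,\qquad r=h^{\sigma+2\eps},\qquad \ell=h^{1-\sigma-\eps},\qquad T=h/d^3,\qquad k'=k+d.
\end{equation}
We assume that $1/4\leq k<k'\leq1/2$, that $1/2\leq R<R+d\leq1$, and that
\begin{equation}\label{eq:hyp}
 z_k\leq h\quad\text{on }\oQ_{R+d}.
\end{equation}
In particular,
\begin{equation}\label{eq:lag}
 \zeta_{k'}(x,t,s)\leq h-d(t-s)\quad\text{for }(x,t)\in\oQ_{R+d},\ 0\leq t-s\leq1.
\end{equation}
We fix a smooth function $\eta:\oQ_{R+d}\to[0,1]$ with $\eta=0$ on $\oQ_R$, $\eta=1$ outside $Q_{R+d/2}$, $|D\eta|+|\eta_t|\leq C/d$ and $\|D^2\eta\|\leq C/d^2$. We put
\begin{equation*}
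 Z\coloneqq z_{k'}-h\eta .
\end{equation*}
By \eqref{eq:hyp}, the set $\{Z>0\}$ is contained in $Q_{R+d/2}$.

The quadratic term in the following inequality replaces the good term of the classical Bernstein method. For operators independent of the gradient, it is \cite[Lemma~3.1]{KK26}.

\begin{lemma}\label{lem:matrix}
Let $q_1,q_2\neq0$ and $A_i=A(q_i)$. Let $N>0$, and let $X,Y$ be symmetric matrices such that
$\langle X\xi_1,\xi_1\rangle-\langle Y\xi_2,\xi_2\rangle\leq N|\xi_1-\xi_2|^2$ for all $\xi_1,\xi_2\in\R^n$. Then
\begin{equation*}
 \tr(A_1X)+\frac cN\bigl(\tr(A_1X)\bigr)_+^2\leq\tr(A_2Y)+CN\frac{|q_1-q_2|^2}{|q_1|^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $S_i=A_i^{1/2}$, and let $X_+$ be the positive part of $X$. Take $\xi_1=(I+X_+/(2N))S_1e_j$ and $\xi_2=S_2e_j$, and sum over the standard basis. This gives
\begin{equation*}
 \tr(A_1X)+\frac1N\|X_+S_1\|^2-\tr(A_2Y)\leq\frac1{2N}\|X_+S_1\|^2+2N\|S_1-S_2\|^2.
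\end{equation*}
To conclude, use $\tr(A_1X)\leq\|S_1\|\,\|X_+S_1\|$ and $\|S_1-S_2\|\leq C|q_1-q_2|/|q_1|$.
\end{proof}

The first estimate is an approximate maximum principle for $Z$.

\begin{lemma}[Small gradients]\label{lem:small}
Let $\mathcal K\subset\oQ_{R+d}$ be compact, with $\mu_P(\ell)\leq r$ for all $P\in\mathcal K$. If $M\coloneqq\max_{\mathcal K}Z>h/2$, then $Z\geq M-h^{1+\eps}$ at some point of the boundary of $\mathcal K$ relative to $\oQ_{R+d}$.
\end{lemma}

\begin{proof}
Let $m=1+2/\eps$ and $\phi(x)=2r\ell^{1-m}|x|^m$. We maximize
\begin{equation*}
 \Phi\coloneqq u(x,t)-u(y,s)-k'(t-s)-\phi(x-y)-h\eta(y,t)
\end{equation*}
over $(y,t)\in\mathcal K$, $|x-y|\leq\ell$ and $0\leq t-s\leq1$. Let $(x,y,t,s)$ be a maximum point, and put $\xi=|x-y|$. Then
\begin{equation*}
 M\leq\Phi\leq\zeta_{k'}(y,t,s)-h\eta(y,t)+r\xi-2r\ell^{1-m}\xi^m .
\end{equation*}
Since $r\ell=h^{1+\eps}$, this implies $\xi<\ell$, $0<t-s<1$ and $Z(y,t)\geq M-h^{1+\eps}>0$.

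It remains to show that $(y,t)$ is not a relative interior point of $\mathcal K$. Suppose that it is. Then $x$, $y$ and $s$ may be varied freely, and $t$ may be decreased.

Since $k'+h\eta_t\geq1/8$, Lemma~\ref{lem:flat} shows that $\xi>0$. Set
\begin{equation*}
 q_1=Du(x,t)=D\phi(x-y),\qquad q=|q_1|=2mr(\xi/\ell)^{m-1},\qquad N=(m-1)q/\xi.
\end{equation*}
Then $0<q\leq r\leq1$. Thus $u$ is smooth near $(x,t)$, and
\begin{equation*}
 u_t(x,t)\geq k'+h\eta_t\geq1/8,\qquad X\coloneqq D^2u(x,t)\leq D^2\phi(x-y)\leq NI.
\end{equation*}
The equation gives $q^\sigma\leq CN$, that is, $\xi\leq Cq^{1-\sigma}$. On the other hand, the formula for $q$ gives $\xi\geq c\ell q^{\eps/2}$. Hence $q^{1-\sigma-\eps/2}\geq ch^{1-\sigma-\eps}$, and therefore
\begin{equation}\label{eq:lower}
 q\geq ch^{1-\eps/2}\geq h,\qquad \xi q^\sigma\geq c\ell h^{\eps/2+\sigma}=ch^{1-\eps/2}.
\end{equation}

Let $\delta=h/d^2\leq h^{1-\eps/4}$. The vector $q_2\coloneqq Du(y,s)=q_1-hD\eta$ satisfies $|q_1-q_2|\leq C\delta\leq q/2$. So $u$ is also smooth near $(y,s)$, and $u_t(y,s)=k'$. The matrices $X$ and $Y\coloneqq D^2u(y,s)+hD^2\eta$ satisfy the hypothesis of Lemma~\ref{lem:matrix}. By the equation,
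\begin{equation*}
 \tr(A_1X)\geq(k'-C\delta)q^\sigma\geq q^\sigma/8,\qquad
 \tr(A_2Y)\leq k'|q_2|^\sigma+C\delta\leq k'q^\sigma+C\delta q^{\sigma-1}.
\end{equation*}
We insert these bounds in Lemma~\ref{lem:matrix} and multiply by $q^{1-\sigma}$. The result is
\begin{equation*}
 c\,\xi q^\sigma\leq C\delta+\frac{C\delta^2}{\xi q^\sigma}.
\end{equation*}
Hence $\xi q^\sigma\leq Ch^{1-\eps/4}$, which contradicts \eqref{eq:lower} for small $h$.
\end{proof}

The second estimate gives decay in a cylinder on whose lateral boundary $z_{k'}$ vanishes. The spatial penalty is now relaxed as time increases, and the resulting error is absorbed by a quadratic function of $u$.

\begin{lemma}[Decay in a cylinder]\label{lem:decay}
There are universal constants $\Theta,c_0>0$ with the following property. Let $\rho,G>0$, and set
\begin{equation*}
 \omega=4\rho G,\qquad J=[t_0-\Theta\omega,t_0],\qquad\mathcal C=\oB_{6\rho}(x_0)\times J.
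\end{equation*}
Assume that $\mathcal C\subset\oQ_{R+d}$, that $|Du|\leq G$ on $\mathcal C$, and that $h/d\leq\omega\leq\min\{1,G^{2-\sigma}\}$. If $z_{k'}=0$ on $\partial B_\varrho(x_0)\times J$ for some $\varrho\in(0,2\rho]$, then
\begin{equation*}
 z_{k'}(P_0)\leq\bigl(1-c_0\,\omega G^{\sigma-2}\bigr)\max_{\mathcal C}z_{k'}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:lag}, $\zeta_{k'}\leq0$ when $t-s\geq\omega$, so only $0\leq t-s\leq\omega$ needs to be considered. We apply \eqref{eq:scaling} with $\theta=1/\omega$ and $\tau=\omega$. This preserves $u_t$ and the quantity $\omega G^{\sigma-2}$. We may thus assume that
\begin{equation*}
 \omega=4\rho G=1,\qquad G\geq1,\qquad x_0=0,\qquad J=[0,\Theta],\qquad 0<H\coloneqq\max_{\mathcal C}z_{k'}\leq1 .
\end{equation*}
Mollifying $u(0,\cdot)$, we find a smooth function $\bar u(t)$ with $|\bar u'|\leq1$ and $|u-\bar u|\leq1$ on $\oB_\varrho\times J$.

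\smallskip\noindent\textit{Step 1: The auxiliary function.}
Let $a=(1-\sigma)/2$ and $m=1+1/a$. Let $c_1=ac/64$, where $c$ is the constant of Lemma~\ref{lem:matrix}. The function
\begin{equation*}
 F(t)\coloneqq\inf_{q>0}\bigl\{c_1tq^{-a}+(p-1)q^{1+2a}-q^{1+a}\bigr\}
\end{equation*}
is finite and continuous on $[0,\infty)$, and $F(t)\to\infty$ as $t\to\infty$. Define $\chi$ by $\chi(0)=-4$ and $\chi'=F-13$. We choose $\Theta$ to be the first time at which $\chi=1$.

Put $\delta=c_0HG^{\sigma-2}$, with $c_0$ small in terms of $\Theta$ and $\chi$. Note that $\delta\leq\delta G^{1+a}\leq c_0H$. Consider
\begin{equation*}
 \Phi\coloneqq u(x,t)-u(y,s)-k'(t-s)-\phi+\delta W^2+\delta\chi(t),
\end{equation*}
where
\begin{equation*}
 \xi=|x-y|,\qquad\phi=\frac{\xi^m}{m(\delta t)^{m-1}},\qquad W=u(y,s)-\bar u(t).
\end{equation*}
The variables range over $x\in\oB_{6\rho}$, $y\in\oB_\varrho$, $0<t\leq\Theta$ and $0\leq t-s\leq1$, so that $|W|\leq2$. It suffices to prove $\Phi\leq H$, because the choice $x=y=0$, $t=\Theta$ then gives $z_{k'}(P_0)\leq H-\delta$. Suppose that $\sup\Phi>H$.

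\smallskip\noindent\textit{Step 2: The boundary.}
The gradient bound and Young's inequality give
\begin{equation*}
 \Phi\leq\zeta_{k'}(y,t,s)+(G\xi-\phi)+\delta(4+\chi(t)),\qquad G\xi-\phi\leq\delta tG^{1+a}.
\end{equation*}
As $t\to0$, the resulting upper bound tends to at most $H$, uniformly in the other variables. If $|y|=\varrho$ or $t-s\in\{0,1\}$, then $\zeta_{k'}\leq0$, and so $\Phi\leq c_0(\Theta+5)H\leq H$. If $|x|=6\rho$, then $\xi\geq1/G$ and
\begin{equation*}
 \phi/\xi\geq m^{-1}(c_0\Theta)^{1-m}G^2\geq2G.
\end{equation*}
In this case $\Phi\leq H-1+5c_0<H$. Hence $\Phi$ attains its maximum at a point where $x,y,s$ may be varied freely and $t$ may be decreased.

\smallskip\noindent\textit{Step 3: The maximum point.}
At this point, $q_1\coloneqq Du(x,t)=D_x\phi$ has length $q\leq G$, and
\begin{equation*}
 \xi=\delta tq^a,\qquad-\delta q^{1+a}\leq\phi_t\leq0.
\end{equation*}
The function touching $u$ from above at $(x,t)$ therefore has time derivative at least
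\begin{equation*}
 \tau\coloneqq k'-\delta\bigl(q^{1+a}+4+\chi'(t)\bigr)\geq1/8 .
\end{equation*}
Lemma~\ref{lem:flat} gives $\xi>0$. Hence $q>0$, and $X\coloneqq D^2u(x,t)$ satisfies $\tr(A(q_1)X)\geq\tau q^\sigma$.

Freeze $\bar u$ at its value at time $t$, and set $U=u-\delta(u-\bar u)^2$ and $\vartheta=1-2\delta W$. Then $|\vartheta-1|\leq4\delta\leq1/4$. At $(y,s)$, the first order conditions read $\vartheta Du=q_1$ and $\vartheta u_t=k'$; the first of them ensures that $u$ is smooth there. Thus $Y\coloneqq D^2U(y,s)$ satisfies
\begin{equation*}
 \tr(A(q_1)Y)=k'\vartheta^{-\sigma}q^\sigma-2(p-1)\delta\vartheta^{-2}q^2\leq(k'+8\delta)q^\sigma-(p-1)\delta q^2.
\end{equation*}
We apply Lemma~\ref{lem:matrix} with $q_2=q_1$ and $N=q/(a\xi)$, and divide by $\delta q^\sigma$. This yields
\begin{equation*}
 c_1tq^{-a}+(p-1)q^{1+2a}-q^{1+a}\leq12+\chi'(t)=F(t)-1,
\end{equation*}
contrary to the definition of $F$.
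\end{proof}

\section{The large gradient regime}\label{sec:large}
In this section we take
\begin{equation}\label{eq:eps}
 \eps=\frac{(1-\sigma)^2}{5(2-\sigma)},\qquad\text{so that}\qquad
 \frac1{2-\sigma}=\sigma+5\eps,\quad\frac{1-\sigma}{2-\sigma}=1-\sigma-5\eps .
\end{equation}

We begin with the plane, where we construct the cylinders required by Lemma~\ref{lem:decay}. The use of noncritical circles goes back to Manfredi's strong comparison principle \cite{Man88}.

\begin{lemma}\label{lem:liouville}
Let $v_1,v_2$ be $p$-harmonic in $\R^2$, with $v_1$ nonconstant and of polynomial growth. If $v_1-v_2$ is bounded, then it is constant.
\end{lemma}

\begin{proof}
We may assume that $v_1(0)=0$ and that $w=v_1-v_2$ has infimum $0$. The function $M(S)=\max_{\oB_S}|v_1|$ is unbounded and grows at most polynomially. So there are $S_j\to\infty$ for which the ratios $M(4S_j)/M(S_j)$ are bounded. Along a subsequence, the two sequences $v_i(S_jx)/M(S_j)$ converge in $C^1_{\rm loc}(B_4)$ to the same nonconstant $p$-harmonic function $V$.

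By (K4), $DV\neq0$ near some circle $\partial B_\varrho$ with $1<\varrho<2$. Subtracting the two equations, we see that $w(S_jx)$ solves a linear equation in divergence form in a fixed annulus around this circle, with ellipticity constants independent of large $j$. The comparison principle and Moser's Harnack inequality give
\begin{equation*}
 \sup_{B_{\varrho S_j}}w=\max_{\partial B_{\varrho S_j}}w\leq C'\min_{\partial B_{\varrho S_j}}w=C'\inf_{B_{\varrho S_j}}w,
\end{equation*}
with $C'$ independent of $j$. The right-hand side tends to zero, so $w\equiv0$.
\end{proof}

\begin{lemma}[Persistent circles]\label{lem:circle}
Let $n=2$ and $L_1=2\cdot6^{1/(1-\sigma)}$. There is a universal $c_2\in(0,1)$ with the following property. Let $\rho$ be dominant at $P_0\in\oQ_1$, with $\Lambda_{P_0}(\rho)\geq1/c_2$. Put $\mu=\mu_{P_0}(\rho)$ and $J=[t_0-4\Theta L_1\rho\mu,t_0]$. Then, for some $\varrho\in[\rho,2\rho]$,
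\begin{equation*}
 |Du|\leq L_1\mu\ \text{ on }\oB_{6\rho}(x_0)\times J,\qquad
 |Du|\geq c_2\mu\ \text{ on }\partial B_\varrho(x_0)\times J.
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $c_2=1/j$, and let $v$ be the limit given by Lemma~\ref{lem:blowup}. By Lemma~\ref{lem:liouville}, $Dv(\cdot,t)=Dv(\cdot,0)$ for all $t\leq0$. This gradient is bounded by $L_1/2$ on $\oB_6$. By (K4), it does not vanish on some circle centered at $0$ with radius in $[1,2]$. Since $Dv_j\to Dv$ uniformly on $\oB_6\times[-4\Theta L_1,0]$, both conclusions hold for large $j$, a contradiction.
\end{proof}

We turn to the case $p>n$. Here we use two further gradient levels,
\begin{equation*}
 r_1=h^{2\eps}r,\qquad r_2=h^\eps r .
\end{equation*}
By \eqref{eq:eps}, they satisfy $r_2^{2-\sigma}\geq r_1^{2-\sigma}\geq h^{1-\eps}$.

\begin{lemma}\label{lem:pointwise}
Let $p>n$. If $\kappa$ is smaller than a universal constant, then
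\begin{equation*}
 u_t\leq k+d/2\quad\text{on }\oQ_{R+3d/4}\cap\{|Du|\geq r_2\}.
\end{equation*}
\end{lemma}

\begin{proof}
\textit{Step 1: A negative power of the gradient.}
Let $v$ solve \eqref{eq:main}, and let $\cL$ be its linearized operator. At a point where $1/2\leq|Dv|\leq3/2$, choose coordinates with $Dv=|Dv|e_n$. By \eqref{eq:linearized},
\begin{equation*}
 |Dv|^2\,\cL\log|Dv|=\sum_{i,j<n}v_{ij}^2+(p-2)\sum_{i<n}v_{in}^2-(p-1)v_{nn}^2.
\end{equation*}
The equation and the Cauchy--Schwarz inequality give
\begin{equation*}
 \sum_{i,j<n}v_{ij}^2\geq\frac1{n-1}\bigl((p-1)v_{nn}-|Dv|^\sigma v_t\bigr)^2 .
\end{equation*}
Since $p>n\geq2$, it follows that $\cL\log|Dv|\geq c\|D^2v\|^2-Cv_t^2$. By the chain rule, there is a universal $\theta\in(0,\eps/16]$ such that
\begin{equation}\label{eq:negative}
 \cL\bigl(-|Dv|^{-\theta}\bigr)\geq c\|D^2v\|^2-Cv_t^2\quad\text{where }1/2\leq|Dv|\leq3/2.
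\end{equation}
We require $\kappa\leq\theta\eps/2$. In particular, $\kappa\leq\eps/64$.

\smallskip\noindent\textit{Step 2: Choice of a point and a scale.}
Let $\tilde\eta$ be a function with the same bounds as $\eta$, equal to $0$ on $\oQ_{R+3d/4}$ and to $1$ outside $Q_{R+7d/8}$. On $\oQ_{R+d}\cap\{Du\neq0\}$, consider
\begin{equation*}
 E\coloneqq u_t-(r_1/|Du|)^\theta-\tilde\eta .
\end{equation*}
If the lemma fails, then $\sup E>k+d/2-h^{\theta\eps}\geq k+d/4$. Since $|u_t|\leq1$, the supremum is attained at a point $P_0\in Q_{R+7d/8}$, where
\begin{equation*}
 g\coloneqq|Du(P_0)|>r_1,\qquad u_t(P_0)>k+d/4.
\end{equation*}
Define $\rho_0$ by $\rho_0^2g^\sigma=T$. As $Tg^{\sigma-2}\leq h^{\eps/2}$, we have $\rho_0\leq h^{\eps/4}g^{1-\sigma}$. Lemma~\ref{lem:regular}(a) with $K=4$ forces $\mu_{P_0}(\rho_0)>4g$.

Let $\delta=h^{\eps/8}$. Lemma~\ref{lem:ball} with $\beta=\eps/8$ provides $\rho\leq\delta g^{1-\sigma}$ and $x_1\in\oB_\rho(x_0)$ such that $|Du|\geq2g$ in $B_{c\rho}(x_1)\times[t_0-c\rho g,t_0]$.

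Let $\tau=\rho^2g^\sigma\leq\delta\rho g$, and define $v$ on $Q_4$ by \eqref{eq:fast}. Since $\rho+\tau\leq C\delta\ll d$, the cylinder $Q_4$ corresponds to a subset of $Q_{R+d}$. The vector $e=Dv(0,0)$ has length one, and for some $y_1\in\oB_1$,
\begin{equation}\label{eq:highball}
 |v_t|\leq\delta\ \text{ in }Q_4,\qquad |Dv|\geq2\ \text{ in }B_c(y_1)\times(-16,0].
\end{equation}

\smallskip\noindent\textit{Step 3: The weak Harnack inequality.}
We work in the rescaled variables, in the set $\Omega=Q_4\cap\{|Dv-e|<1/2\}$. There $|\cL\tilde\eta|\leq C\delta d^{-2}(1+\|D^2v\|)$. Put $\lambda=(r_1/g)^\theta\geq h^\theta$ and $\delta'=\delta d^{-2}h^{-\theta}\leq h^{\eps/32}$. From \eqref{eq:linearized}, \eqref{eq:negative} and Young's inequality, we obtain
\begin{equation*}
 \lambda^{-1}\cL E\geq c\|D^2v\|^2-C\delta',\qquad \cL|Dv-e|^2\leq C\|D^2v\|^2 .
\end{equation*}
For a large universal $C_1$, the function
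\begin{equation*}
 W\coloneqq C_1\lambda^{-1}\bigl(E(0,0)-E\bigr)+|Dv-e|^2
\end{equation*}
thus satisfies $\cL W\leq-\|D^2v\|^2+C\delta'$ in $\Omega$. Moreover, $W\geq|Dv-e|^2$ and $W(0,0)=0$. The bound on the drift in \eqref{eq:L} now gives
\begin{equation*}
 \tr(A(Dv)D^2W)-|Dv|^\sigma W_t\leq C|DW|^2+C\delta'\quad\text{in }\Omega.
\end{equation*}
Let $\widehat W=\min\{W,1/8\}$ in $\Omega$, and $\widehat W=1/8$ in $Q_4\setminus\Omega$. This function is constant near the relative boundary of $\Omega$. For a large universal $C_2$, the function $V=1-\exp(-C_2\widehat W)$ is therefore a continuous, nonnegative viscosity solution of
\begin{equation*}
 V_t-\mathcal P^-(D^2V)\geq-C\delta'\quad\text{in }Q_4,
\end{equation*}
where $\mathcal P^-$ is a Pucci minimal operator with universal constants. By \eqref{eq:highball}, $V$ equals a positive universal constant in $B_c(y_1)\times(-16,0]$. The weak Harnack inequality \cite{Wan92} gives $c\leq C(V(0,0)+\delta')=C\delta'$, which is false for small $h$.
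\end{proof}

\begin{lemma}\label{lem:hardy}
Let $p>n$. If $\kappa$ is smaller than a universal constant, then $z_{k'}(P_0)\leq h/4$ at every point $P_0\in Q_{R+d/2}$ with $\mu_{P_0}(\ell)\geq r$.
\end{lemma}

\begin{proof}
Let $z_{k'}(P_0)=\zeta_{k'}(x_0,t_0,s)$. By \eqref{eq:lag}, $t_0-s\leq h/d$. Put $\rho=h/r_2$ and $K=d^{-4}$; by \eqref{eq:eps}, $K\rho\ll d$. On $B_1$, define
\begin{equation*}
 v_1(x)=\frac{u(x_0+\rho x,t_0)}h,\qquad v_2(x)=\frac{u(x_0+\rho x,s)+k'(t_0-s)}h,\qquad w=(v_1-v_2)_+ .
\end{equation*}
Then $0\leq w\leq1$, and we must show that $w(0)\leq1/4$. Let $U=\{x\in B_1:w>0\}$ and $\delta(x)=\operatorname{dist}(x,\R^n\setminus U)\leq1$. We claim that
\begin{equation}\label{eq:distance}
 \delta(x)|Dv_1(x)|\leq K\quad\text{in }B_1.
\end{equation}

This is clear where $|Dv_1(x)|<2$. Otherwise, $g\coloneqq|Du(x_0+\rho x,t_0)|=r_2|Dv_1(x)|\geq2r_2$. Since $Kh\leq r_2^{2-\sigma}$, Lemma~\ref{lem:ball} applies at $(x_0+\rho x,t_0)$ with $\rho_0=T/g$ and $\beta=\kappa$. It gives a point $x_1$, within distance $Kh/g$ of $x_0+\rho x$, such that $|Du(x_1,\cdot)|\geq r_2$ on $[t_0-cT,t_0]\supset[s,t_0]$. By Lemma~\ref{lem:pointwise}, $\zeta_{k'}(x_1,t_0,s)\leq0$. Thus $(x_1-x_0)/\rho\notin U$, which proves \eqref{eq:distance}.

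Since $|u_t|\leq1$ and $h\leq r_2^{2-\sigma}$, we have $|\Delta_pv_i|\leq|Dv_i|^{p-2+\sigma}$ at noncritical points. As $p>2$, these inequalities hold everywhere in the viscosity sense. By (K3), they hold weakly.

Let $\varphi\in C_c^\infty(B_1)$, with $0\leq\varphi\leq1$ and $\varphi(0)=1$. Set $f=\varphi w^{p-1}$ and $S=|Dv_1|+|Dw|$. We test the difference of the inequalities for $v_1$ and $v_2$ with $\varphi^pw^{(p-1)^2}$. Using the monotonicity of $q\mapsto|q|^{p-2}q$, and the bound $|Dv_2|\leq S$ in $U$, we get
\begin{equation*}
 \int_U\varphi^pw^{p(p-2)}|Dw|^p\leq C\int_Uf^{p-1}(1+S^{p-1}).
\end{equation*}
Hence
\begin{equation*}
 \|Df\|_{L^p}^p\leq C+C\|fS\|_{L^p}^{p-1}.
\end{equation*}
By \eqref{eq:distance}, $fS\leq Kf/\delta+C|Df|+C$ in $U$. For $p>n$, Hardy's inequality $\|f/\delta\|_{L^p(U)}\leq C(n,p)\|Df\|_{L^p}$ holds for every open set $U\neq\R^n$ and every $f\in W_0^{1,p}(U)$; see \cite{Lew88}. It follows that
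\begin{equation*}
 \|Df\|_{L^p}^p\leq C+CK^{p-1}\|Df\|_{L^p}^{p-1},\qquad\text{and so}\qquad\|Df\|_{L^p}\leq CK^{p-1}.
\end{equation*}

Finally, since $\mu_{P_0}(\ell)\geq r$, there is a point $x$ with $|x|\leq\ell/\rho=h^{2\eps}$ and $|Dv_1(x)|\geq h^{-\eps}$. By \eqref{eq:distance}, $\delta(0)\leq2Kh^\eps$. Morrey's inequality gives
\begin{equation*}
 w(0)^{p-1}=f(0)\leq C\|Df\|_{L^p}\,\delta(0)^{1-n/p}\leq Ch^{\eps(1-n/p)-4p\kappa}.
\end{equation*}
If $4p\kappa<\eps(1-n/p)$, the right-hand side tends to zero with $h$.
\end{proof}

\section{Lipschitz regularity in time}\label{sec:lipschitz}
We now combine the two regimes.

\begin{proposition}[Recursive estimate]\label{prop:step}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem~\ref{thm:main}. There are universal constants $\kappa,h_0>0$ with the following property. Let $u$ be normalized, $0<h\leq h_0$, $d=h^\kappa$, $1/4\leq k\leq1/2-d$ and $1/2\leq R\leq1-d$. If $z_k\leq h$ on $\oQ_{R+d}$, then $z_{k+d}\leq h/2$ on $\oQ_R$.
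\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:bernstein}, with $\eps$ and $\kappa$ specified in each case. Suppose that $M\coloneqq\max_{\oQ_{R+d}}Z>h/2$.

\smallskip\noindent\textit{Case} (i).
Take $\eps$ from \eqref{eq:eps}, and set
\begin{equation*}
 \alpha=\alpha_p/2,\qquad\kappa_1=(1-\sigma)\eps,\qquad\kappa=\alpha(1-\sigma)\kappa_1/8,\qquad\Lambda_0=h^{-\kappa_1}.
\end{equation*}
For $P\in\oQ_{R+d}$, let $\rho_*(P)$ be the unique solution of
\begin{equation*}
 \rho^2\max\bigl\{\mu_P(\rho),\rho^{1/(1-\sigma)}\bigr\}^\sigma=T.
\end{equation*}
It depends continuously on $P$ and is at most $\rho_T\coloneqq T^{(1-\sigma)/(2-\sigma)}$. Hence the function
\begin{equation*}
 \Lambda^*(P)\coloneqq\max\{\Lambda_P(\rho):\rho_*(P)\leq\rho\leq1/2\}
\end{equation*}
is continuous. We claim that
\begin{equation}\label{eq:gain}
 Z(P_0)\leq M-\frac{ch}{\Lambda^*(P_0)}\qquad\text{whenever }Z(P_0)\geq h/4\text{ and }\Lambda^*(P_0)\geq\Lambda_0.
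\end{equation}

Let $\Lambda=\Lambda^*(P_0)$ be attained at $\rho$, and put $\mu=\mu_{P_0}(\rho)$. The radius $\rho$ is dominant, and $\rho\leq Lh^{\kappa_1}$. Since $\Lambda\geq1$ and $\rho\geq\rho_*(P_0)$, we also have $\rho^2\mu^\sigma\geq T$.

As $z_{k'}(P_0)>0$, Lemma~\ref{lem:regular}(b) gives $|Du(P_0)|\leq C(h/d^2)^{\alpha/3}\leq Ch^{\alpha\kappa_1}$. Lemma~\ref{lem:growth} then gives $\mu\leq Ch^{\alpha\kappa_1}$. Consequently,
\begin{equation}\label{eq:tiny}
 \rho=\mu^{1-\sigma}/\Lambda\leq d^2/\Lambda .
\end{equation}
Take $G=L_1\mu$, and let $\omega$, $J$ and $\mathcal C$ be as in Lemma~\ref{lem:decay}. Since $P_0\in Q_{R+d/2}$, \eqref{eq:tiny} shows that $\mathcal C\subset Q_{R+d}$ and that the oscillation of $\eta$ on $\mathcal C$ is at most $Cd/\Lambda$. Furthermore,
\begin{equation*}
 h/d\leq T\leq\rho\mu\leq\omega\leq1,\qquad\omega G^{\sigma-2}=4L_1^{\sigma-1}/\Lambda\leq1.
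\end{equation*}
By Lemma~\ref{lem:circle}, $|Du|\leq G$ on $\mathcal C$, and $|Du|\geq c_2\mu$ on $\partial B_\varrho(x_0)\times J$ for some $\varrho\in[\rho,2\rho]$. At each point of the latter set, Lemma~\ref{lem:regular}(a) applies with radius $\rho$ and $K=L_1/c_2$. Thus $z_{k'}=0$ there.

Let $H=\max_{\mathcal C}z_{k'}$. Then $h/4\leq H\leq M+h\eta(P_0)+Chd/\Lambda$, and Lemma~\ref{lem:decay} yields
\begin{equation*}
 Z(P_0)\leq H-\frac{cH}\Lambda-h\eta(P_0)\leq M+\frac{Chd}\Lambda-\frac{ch}{4\Lambda}.
\end{equation*}
This proves \eqref{eq:gain} for small $h$.

By \eqref{eq:gain}, the maximum $M$ is attained in $\mathcal K=\{\Lambda^*\leq\Lambda_0\}$. By \eqref{eq:eps}, we have $\ell\leq\rho_T$, and every $P\in\mathcal K$ satisfies
\begin{equation*}
 \mu_P(\ell)\leq\mu_P(\rho_T)\leq(\Lambda_0\rho_T)^{1/(1-\sigma)}=h^{-\eps}T^{1/(2-\sigma)}\leq r.
\end{equation*}
Lemma~\ref{lem:small} gives a point at which $\Lambda^*=\Lambda_0$ and $Z\geq M-h^{1+\eps}$. At this point, \eqref{eq:gain} implies $ch^{1+\kappa_1}\leq h^{1+\eps}$. This is impossible for small $h$, since $\kappa_1<\eps$.

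\smallskip\noindent\textit{Case} (ii).
Take $\eps$ from \eqref{eq:eps} and $\kappa$ as in Lemmas~\ref{lem:pointwise} and~\ref{lem:hardy}. Then $Z(P)\leq h/4$ whenever $\mu_P(\ell)\geq r$. So $M$ is attained in $\mathcal K=\{P:\mu_P(\ell)\leq r\}$, while $Z\leq h/4$ on the relative boundary of $\mathcal K$. This contradicts Lemma~\ref{lem:small}.

\smallskip\noindent\textit{Case} (iii).
The assumption says that $\sigma(2/\alpha_p+\sigma)<1$. Choose $\alpha<\alpha_p$ with $a\coloneqq(2/\alpha+\sigma)^{-1}>\sigma$, and put $\eps=(a-\sigma)/3$ and $\kappa=\eps/8$. Then $r=h^{a-\eps}$. Since $a\leq\alpha/2$, we also have $\ell^\alpha\leq h^{\alpha(1-a)}\leq h^a$.

By Lemma~\ref{lem:growth}, $\mu_P(\ell)\leq r$ on $\mathcal K=\{|Du|\leq r/(2C_\alpha)\}$. By Lemma~\ref{lem:regular}(b), $z_{k'}=0$ wherever $|Du|\geq r/(2C_\alpha)$. This again contradicts Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
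\textit{Step 1: Iteration.}
Let $h_j=2^{-j}h_0$. Decreasing $h_0$, we may assume that $h_0\leq1/8$ and $\sum_jh_j^\kappa\leq1/4$. Define
\begin{equation*}
 k_0=1/4,\qquad R_0=1,\qquad k_{j+1}=k_j+h_j^\kappa,\qquad R_{j+1}=R_j-h_j^\kappa .
\end{equation*}
Suppose that $u$ is normalized and $|u|\leq h_0/2$ on $\oQ_2$. Then $z_{k_0}\leq h_0$ on $\oQ_1$. Proposition~\ref{prop:step} gives $z_{k_j}\leq h_j$ on $\oQ_{R_j}$ for every $j$, and hence $z_{1/2}=0$ on $\oQ_{3/4}$. The same holds for $-u$. Therefore $u$ is $\frac12$-Lipschitz in time on $\oQ_{3/4}$.

\smallskip\noindent\textit{Step 2: Rescaling.}
By Proposition~\ref{prop:approx}, it suffices to prove a uniform estimate for a solution $u$ that is defined near $\oQ_{3/4}$ and is Lipschitz continuous in time there. Let $|u|\leq M_0$ on $\oQ_{3/4}$, and let $\mathsf L(R)$ be the Lipschitz constant of $u$ in time on $\oQ_R$.

Given $M\geq1$ and $P_0\in\oQ_R$, apply \eqref{eq:scaling} with
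\begin{equation*}
 \theta=\frac{h_0}{2M_0},\qquad\tau=\frac1{\theta M},\qquad\rho=(\theta^\sigma\tau)^{1/(2-\sigma)}.
\end{equation*}
For $R\geq1/2$, the cylinder $\oQ_2$ corresponds to a subset of $\oQ_{R+C_0M^{-1/2}}$, where $C_0=C_0(n,p,\gamma,M_0)$. If $u$ is $M$-Lipschitz in time on that set, Step~1 applies to the rescaled solution. Since $P_0$ is arbitrary, we obtain
\begin{equation}\label{eq:halving}
 \mathsf L(R+C_0M^{-1/2})\leq M\quad\Longrightarrow\quad\mathsf L(R)\leq M/2,
\end{equation}
whenever $1/2\leq R<R+C_0M^{-1/2}\leq3/4$.

\smallskip\noindent\textit{Step 3: Conclusion.}
Choose $M_*\geq1$, depending only on $C_0$, so large that
\begin{equation*}
 S_i\coloneqq\frac12+C_0\sum_{j=1}^i(2^jM_*)^{-1/2}\leq\frac34\quad\text{for all }i\geq0.
\end{equation*}
Since $\mathsf L(3/4)$ is finite, $\mathsf L(S_i)\leq2^iM_*$ for some large $i$. Applying \eqref{eq:halving} $i$ times, we arrive at $\mathsf L(1/2)\leq M_*$. This is the asserted estimate. Local Lipschitz continuity in time in all of $Q_1$ follows by translation and scaling.
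\end{proof}

\section{The case \texorpdfstring{$\gamma=-1$}{gamma=-1}}\label{sec:endpoint}
For increasing functions of $x_1$ alone, \eqref{eq:main} with $\gamma=-1$ reads $u_t=(p-1)u_{11}/u_1$. We use a primitive of the King--Rosenau solution.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
For $y\in\R$ and $s<0$, let
\begin{equation*}
 U(y,s)=\log\cosh(y-s)-\log\cosh(y+s).
\end{equation*}
Writing $a=\tanh(y-s)$ and $b=\tanh(y+s)$, we find
\begin{equation*}
 U_y=a-b>0,\qquad U_s=-(a+b),\qquad U_{yy}=b^2-a^2=U_yU_s.
\end{equation*}
Consequently,
\begin{equation*}
 u_j(x,t)\coloneqq j^{-1}U\bigl(jx_1,(p-1)j^2t-1\bigr)
\end{equation*}
is a smooth solution in $Q_1$ with $Du_j\neq0$.

Since $\log\cosh$ is even and $1$-Lipschitz, $|U(y,s)|\leq2\min\{|y|,|s|\}$. Hence $|u_j|\leq2$ and $|u_j(x,0)|\leq2/j$. On the other hand, $|U(y,s)-2y|\leq\log2$ when $|y|\leq|s|$. For fixed $t<0$ and large $j$, this gives $|u_j(x,t)-2x_1|\leq j^{-1}\log2$.
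\end{proof}

\end{document}
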